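\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}

\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}

\theoremstyle{remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

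\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Generation of logarithmic differential operators]{Necessary and sufficient conditions for vector fields to generate the logarithmic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which divisors in a complex manifold of dimension $n$ the logarithmic vector fields generate all logarithmic differential operators.
We prove that
\begin{itemize}
\item for an isolated singularity with $n\ge3$, this happens if and only if it is quasi--homogeneous,
\item for any divisor with $n=3$, this happens if and only if the module of logarithmic vector fields is locally generated by four elements,
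\item for any divisor, the logarithmic differential operators form a finite module over the algebra generated by vector fields if and only if the Rees algebra of the logarithmic vector fields has no exceptional divisor, and
\item even for an isolated singularity, the algebra of logarithmic differential operators can fail to be finitely generated and to be Noetherian.
\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Logarithmic differential operators beyond free divisors}

Let $D$ be a reduced divisor in a complex manifold $X$ of dimension $n\ge2$.
We write $\O$ and $\D$ for the sheaves of holomorphic functions and differential operators.
An operator is logarithmic along $D$ if it preserves every power of the ideal of $D$.
These operators form the term $\V_0^D$ of the V--filtration along $D$.
It contains the algebra $\O[\Der(\log D)]$ generated by $\O$ and K.~Saito's logarithmic vector fields \cite{Sai80}.

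The two algebras coincide for free divisors by a theorem of F.J.~Calder\'on--Moreno \cite{Cal99}, reproved in \cite{Sch07} and, for arrangements, in \cite{Sua18}.
This equality underlies the $\D$--module approach to the logarithmic comparison theorem \cite{CN05}.
For non--free divisors, the best results known to us are those of M.~Schulze \cite{Sch07}.
He shows that equality holds if $\Sym\Der(\log D)$ is torsion free and has enough depth.
This covers isolated quasi--homogeneous singularities for $n=3$ and four generic planes in $\C^3$.
He also finds by computer that equality fails for five generic planes, and that his criterion does not apply to the quadric cone in $\C^4$.
He asks when equality holds and when $\V_0^D$ is locally finitely generated.

Both questions are local.
We fix $x\in D$ and a reduced equation $f$ of $D$ at $x$, and put
\[
R=\O_x,\quad M=\Der(\log D)_x,\quad A=\O[\Der(\log D)]_x,\quad V=\V^D_{0,x}.
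\]
Our first result answers the first question for isolated singularities.
Recall that all plane curves are free, and that an isolated singularity is quasi--homogeneous if and only if $f$ lies in its Jacobian ideal \cite{Sai71}.

\begin{thm}\label{isolated}
Let $n\ge3$ and let $x$ be an isolated singular point of $D$.
Then the following are equivalent:
\begin{enumerate}
\item $V=A$.
\item $V$ is a finite $A$--module.
\item $D$ is quasi--homogeneous at $x$.
\end{enumerate}
\end{thm}

The second result answers it for all divisors in dimension $3$.
We write $\mu$ for the minimal number of generators.

\begin{thm}\label{pdone}
If $M$ has projective dimension at most $1$ then the following are equivalent:
\begin{enumerate}
\item $V=A$.
\item $V$ is a finite $A$--module.
\item $\mu(M_\p)\le n+\hgt\p-2$ for all primes $\p\subset R$ with $\hgt\p\ge2$.
\end{enumerate}
In particular, for $n=3$ and any $D$, we have $V=A$ if and only if $\mu(M)\le4$.
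For any $n$, $\mu(M)\le n+1$ implies $V=A$.
\end{thm}

The last sentence contains the criterion of \cite{Sch07} for modules with one relation, without its hypotheses on grade and Euler homogeneity.

Both theorems rest on a criterion valid for every divisor.
Let $R[M]$ be the Rees algebra of $M$, that is, $\Sym M$ modulo torsion.
Let $\ell(M_\p)$ be the analytic spread, that is, the dimension of the fibre of $\Spec R[M]$ over $\p$.

\begin{thm}\label{finite}
For any $D$, the following are equivalent:
\begin{enumerate}
\item $V$ is a finite left, or equivalently right, $A$--module.
\item $cV\subset A$ for some $0\ne c\in R$.
\item $\ell(M_\p)\le n+\hgt\p-2$ for all primes $\p\subset R$ with $\hgt\p\ge2$.
\end{enumerate}
If $R[M]$ is normal then they are also equivalent to $V=A$.
\end{thm}

Condition (3) says that no divisor of $\Spec R[M]$ maps into a subset of codimension at least $2$ of $\Spec R$.
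Without normality it does not imply $V=A$, by Example \ref{cartan}.
We have no general criterion for $V=A$ in the remaining case, where (3) holds and $R[M]$ is not normal.

Concerning the second question, we show that finite generation can fail.

\begin{thm}\label{nonfg}
Let $n\ge3$, $x=0\in\C^n$, and $f=g+h$.
Here $g$ is a form of degree $d\ge3$ with an isolated critical point, and $h$ is a form of degree $2d-2$ outside the Jacobian ideal of $g$.
Then $V$ is not generated as a ring by $R$ and finitely many operators.
Moreover, $V$ has an infinite strictly ascending chain of two--sided ideals.
\end{thm}

An example is $f=x_1^4+\dots+x_n^4+x_1^2x_2^2x_3^2$.
It is modelled on P.~Roberts' counterexample to Hilbert's fourteenth problem \cite{Rob90}.
The ascending chain resembles the one found in \cite{BGG72} for the differential operators on a cubic cone, which form a different ring.

The main obstacle to proving $V\ne A$ is that an element of $A$ of low order may arise only by cancellation among long products of vector fields.
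We control this on the Nash blow--up of $M$.
For singular foliations, this blow--up was studied by A.~Sert\"oz, O.~Mohsen, and R.~Louis, see \cite{Lou24} and its references.
Its relation to symbols of operators appears in \cite{AMY22,Lou25}.
Theorem \ref{isolated} needs in addition a result on almost complete intersections, Proposition \ref{aci}, which we prove by deforming links.

\section{Rees algebra and reflexive hull}

Until the end of Section \ref{secpd}, $R$ may also denote a localization of $\O_x$ at a prime ideal.
Then $M$, $A$, and $V$ are localized accordingly as left $\O_x$--modules.
Thus $R$ is an excellent regular local ring with maximal ideal $\m$, infinite residue field, and fraction field $K$.

Let $N\subset R^m$ be a submodule of rank $r$.
We regard its elements as linear forms in $R[u]=R[u_1,\dots,u_m]$.
They generate the Rees algebra $R[N]$.
Put
\[
G(N)=\bigcap_{\hgt\q\le1}R_\q[N]\subset R[u].
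\]
Its graded pieces are the reflexive hulls of those of $R[N]$.
Each $R_\q[N]$ is a polynomial ring over $R_\q$, so $G(N)$ is normal and contains the normalization of $R[N]$.
We say that $N$ \emph{has small fibres} if $\ell(N_\p)\le r+\hgt\p-2$ whenever $\hgt\p\ge2$.

The next two lemmata are standard in the theory of Rees algebras, cf.~\cite{SUV03}.

\begin{lem}\label{small}
Let $B$ be the normalization of $R[N]$.
Then the following are equivalent:
\begin{enumerate}
\item $N$ has small fibres.
\item Every prime of height $1$ of $B$ contracts to a prime of height at most $1$ of $R$.
\item $G(N)=B$.
\end{enumerate}
\end{lem}

\begin{proof}
As $B$ is finite over $R[N]$, the dimension formula gives
\[
\ell(N_\p)=r+\hgt\p-\min\{\hgt\fP\mid\fP\in\Spec B,\ \fP\cap R=\p\}.
\]
So (1) and (2) are equivalent.
Under (2), $G(N)\subset B_\fP$ for all $\fP$ of height $1$, and (3) follows.
Under (3), an $R$--sequence of length $2$ is a $B$--sequence by reflexivity, and (2) follows.
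\end{proof}

\begin{lem}\label{reduction}
Assume that $\Sym N$ is torsion free on the punctured spectrum of $R$.
Then some $\ell(N)$ elements of $N$ generate $N$ on the punctured spectrum.
\end{lem}

\begin{proof}
By Noether normalization of $R[N]/\m R[N]$, the ring $R[N]$ is finite over $R[N']$ for a submodule $N'$ with $\ell(N)$ generators.
For $\q\ne\m$ with residue field $\kappa(\q)$, the polynomial ring $\Sym(N\otimes\kappa(\q))$ is then finite over the subalgebra generated by the image of $N'$.
Hence this image spans $N\otimes\kappa(\q)$.
\end{proof}

\begin{lem}\label{kernel}
Let $N$ be the syzygy module of elements $a_1,\dots,a_m\in\m$ generating an ideal of height at least $2$.
Then $G(N)$ is the kernel of $\delta=\sum_ia_i\partial_{u_i}$ on $R[u]$.
If $a_1,\dots,a_m$ is an $R$--sequence then $R[N]=G(N)$.
\end{lem}

\begin{proof}
If $\hgt\q\le1$ then some $a_j$ is a unit in $R_\q$.
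So $R_\q[u]=R_\q[N][u_j]$ is a polynomial ring over $R_\q[N]$, on which $\delta=a_j\partial_{u_j}$.
This proves the first claim.

For an $R$--sequence, the map $\C[y_1,\dots,y_m]\to R$, $y_i\mapsto a_i$, is flat.
The kernel of $\sum_iy_i\partial_{u_i}$ on $\C[y,u]$ is generated by the $y_i$ and the $y_iu_j-y_ju_i$.
This is a form of the first fundamental theorem for $\mathrm{SL}_2$, see \cite{DM09}.
The second claim follows by flat base change.
\end{proof}

Choose coordinates at $x$, write $f_i=\partial_i(f)$, and let $\D_K=K\langle\partial_1,\dots,\partial_n\rangle$.
Associated graded objects refer to the order filtration of $\D_K$, and we identify vector fields with their symbols.
The following is an algebraic form of the extension property of $\V_0^D$ in \cite{Sch07}.

\begin{lem}\label{hull}
We have $V=\bigcap_{\hgt\q\le1}A_\q$ in $\D_K$ and
\[
R[M]\subset\gr A\subset\gr V\subset G(M).
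\]
In particular, $R[M]=G(M)$ implies $V=A$.
\end{lem}

\begin{proof}
For $P\in\D_K$, the conjugate $P_s=f^{-s}Pf^s$ is a polynomial in $s$.
An operator in $\D_K$ preserves $\O_x$ if and only if it has coefficients in $\O_x$.
Hence $P\in V$ if and only if $P_s$ has coefficients in $R[s]$.
This description is compatible with localization and gives $V=\bigcap_{\hgt\q\le1}V_\q$.

Let $\hgt\q\le1$.
We claim that $V_\q=A_\q$ and $\gr A_\q=R_\q[M]$.
This is clear if $f\notin\q$.
Otherwise we may assume that $f_1\notin\q$, since $f$ is reduced.
Then the commuting fields $\eta_1=(f/f_1)\partial_1$ and $\eta_i=\partial_i-(f_i/f_1)\partial_1$, $i\ge2$, form a basis of $M_\q$.
Conjugation by $f^s$ adds $s$ to $\eta_1$ and fixes the other $\eta_i$.
Write $P\in V_\q$ as $\sum_\alpha p_\alpha\eta^\alpha$ with $p_\alpha\in K$, and expand $P_s$ in monomials in $f_1^{-1}\partial_1,\eta_2,\dots,\eta_n$.
The terms not involving $f_1^{-1}\partial_1$ are $\sum_\alpha p_\alpha s^{\alpha_1}\eta_2^{\alpha_2}\cdots\eta_n^{\alpha_n}$.
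Hence all $p_\alpha$ lie in $R_\q$.
This proves the claim, and the lemma follows.
\end{proof}

\section{Nash blow--up and finiteness}

Let $\ff\subset R$ be the ideal generated by the determinants $\det(\theta_1,\dots,\theta_n)$ with $\theta_i\in M$.
Let $Y$ be the normalized blow--up of $\Spec R$ along $\ff$, and put
\[
\U=\O_Y\cdot A\subset\D_K.
\]
This is a left $\O_Y$--module with a commuting right action of $A$.
Let $\U_k$ be its subsheaf of operators of order at most $k$, and let $\cS=\gr\U$.
From now on, $B$ denotes the normalization of $R[M]$.

\begin{lem}\label{nash}
\begin{enumerate}
\item Locally on $Y$, there are $\theta_1,\dots,\theta_n\in M$ such that $\U_k=\bigoplus_{|\alpha|\le k}\O_Y\theta^\alpha$ for all $k$.
\item The vector bundle $T=\Spec_Y\cS$ is proper and birational over $\Spec B$.
\item $\gr A\subset B$. In particular, $\gr A$ is finite over $R[M]$.
\end{enumerate}
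\end{lem}

\begin{proof}
Let $\Delta=\det(\theta_1,\dots,\theta_n)\ne0$ with $\theta_i\in M$.
For $\theta\in M$,
\[
\theta(\Delta)=\dv(\theta)\Delta+\sum_i\det(\theta_1,\dots,[\theta,\theta_i],\dots,\theta_n)\in\ff.
\]
So $M$ preserves $\ff$, and hence the ring $R'=R[\ff/\Delta]$.
By Cramer's rule, $R'M=\bigoplus_iR'\theta_i$.
This module is closed under brackets, so $R'A=\bigoplus_\alpha R'\theta^\alpha$.
The normalizations of the rings $R'$ give an affine cover of $Y$, and (1) follows.

By (1), $\cS$ is generated by $M$ over $\O_Y$.
So $T$ is a closed subscheme of $Y\times_R\Spec R[M]$, and it is proper and birational over $\Spec R[M]$.
As $T$ is normal, $\Gamma(Y,\cS)=B$.
This proves (2), and (3) follows from $A\subset\Gamma(Y,\U)$.
\end{proof}

For a finite right $A$--module $L$, let $d(L)$ be the Krull dimension of $\gr L$ for a good filtration.
Since $\gr A$ is commutative and Noetherian, $d(L)$ is independent of the filtration and does not increase on passing to submodules \cite[App.\,D]{HTT08}.

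\begin{prp}\label{poles}
Assume that $\dim R\ge2$ and that a prime $\fP$ of height $1$ of $B$ lies over $\m$.
Then there is a prime divisor $E\subset Y$ over $\m$ such that, for every $m\ge1$, $V$ contains a rational section of $\U$ with a pole of order exactly $m$ along $E$.
\end{prp}

\begin{proof}
Put $e=\dim B/\fP$, so that $e=\dim B-1$ by the dimension formula.
Since $B$ is normal, $T\to\Spec B$ is an isomorphism over all primes of height at most $1$.
So $\fP$ defines a prime divisor of $T$ over $\m$.
As $T$ is a vector bundle, this divisor is the preimage of a prime divisor $E\subset Y$.
Note that $E$ is projective over $\kappa=R/\m$.

Let $\F$ be a coherent sheaf on $Y$.
By properness, the $H^i(Y,\F\otimes\cS)$ are finite graded $B$--modules.
For $i=1$, the support contains no prime of height at most $1$.
Hence
\begin{equation}\label{h1}
\dim H^1(Y,\F\otimes\cS)\le e-1.
\end{equation}
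A \v Cech complex of $\F\otimes\U$ is a filtered complex of right $A$--modules.
For the induced filtration, $\gr H^i(Y,\F\otimes\U)$ is a subquotient of the $\gr A$--module $H^i(Y,\F\otimes\cS)$.
This filtration is therefore good, and
\begin{equation}\label{d1}
d\bigl(H^1(Y,\F\otimes\U)\bigr)\le e-1.
\end{equation}

Now let $\Q=\O_Y(mE)/\O_Y((m-1)E)$.
This is a coherent $\O_E$--module of rank $1$.
The module $H^0(Y,\Q\otimes\cS)$ is killed by $\m$ and is non--zero at $\fP$, so it has dimension $e$.
Write $h^i$ for $\dim_\kappa H^i$.
In a short exact sequence of coherent sheaves on $E$, the value of $h^0-h^1$ on the middle term is at least the sum of its values on the outer terms.
Together with \eqref{h1}, this gives
\[
h^0(\Q\otimes\U_k)\ge\sum_{j\le k}\bigl(h^0(\Q\otimes\cS_j)-h^1(\Q\otimes\cS_j)\bigr)\ge\varepsilon k^e
\]
for some $\varepsilon>0$ and all large $k$.
Hence $d(H^0(Y,\Q\otimes\U))\ge e$.
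By \eqref{d1}, the $A$--linear connecting map
\[
H^0(Y,\Q\otimes\U)\longrightarrow H^1\bigl(Y,\O_Y((m-1)E)\otimes\U\bigr)
\]
is not injective.
A non--zero element of its kernel lifts to a global section $P$ of $\O_Y(mE)\otimes\U$ with a pole of order exactly $m$.

The map $Y\to\Spec R$ is an isomorphism over every prime $\q$ of height at most $1$, and $\q\ne\m$.
So $P\in A_\q$ for all these $\q$, and $P\in V$ by Lemma \ref{hull}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Transposition of operators preserves $A$ and each $A_\q$, and hence $V$.
So finiteness on the left and on the right are equivalent.

Assume (1), say $V=\sum_iP_iA$.
Since $KA=\D_K$, there is a $c\ne0$ with $cP_i\in A$ for all $i$.
This gives (2).

Assume that (3) fails.
By Lemma \ref{small}, Proposition \ref{poles} applies after localizing at a suitable prime.
If $cV\subset A\subset\Gamma(Y,\U)$ then the order of $c$ along $E$ bounds the pole orders of all elements of $V$.
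Hence (2) fails.

Assume (3).
By Lemmata \ref{small} and \ref{hull}, $\gr V\subset B$ is finite over $R[M]\subset\gr A$.
Lifting generators gives (1).
If in addition $R[M]$ is normal then $R[M]=G(M)$, and hence $V=A$.
\end{proof}

\section{Projective dimension one}\label{secpd}

The following lemma is due to L.~Avramov \cite{Avr81}.
We include its short proof.

\begin{lem}\label{avramov}
Assume that $M$ has projective dimension at most $1$ and satisfies condition (3) of Theorem \ref{pdone}.
Then every $\Sym^kM$ is reflexive.
\end{lem}

\begin{proof}
A minimal presentation $0\to R_\p^b\to R_\p^{n+b}\to M_\p\to0$ has $b\le\max\{0,\hgt\p-2\}$.
It presents $\Sym M_\p$ as a polynomial ring modulo $b$ linear forms.
The degree $k$ part of their Koszul complex has length at most $b$.
Its homology does not change if trivial summands are added to the presentation.
By induction on $\hgt\p$, it is therefore acyclic on the punctured spectrum of $R_\p$.
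By the acyclicity lemma, it resolves $\Sym^kM_\p$.
Hence $\depth\Sym^kM_\p\ge\min\{2,\hgt\p\}$ for all $\p$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pdone}]
Lemmata \ref{avramov} and \ref{hull} show that (3) implies (1), and (1) trivially implies (2).

Assume (2), and localize at a prime that is minimal among those violating (3).
By Theorem \ref{finite}, $\ell=\ell(M)\le n+\dim R-2$.
By Lemmata \ref{avramov} and \ref{reduction}, there is a submodule $M'\subset M$ with $\ell$ generators such that $M/M'$ has finite length.
If $0\to R^b\to R^{n+b}\to M\to0$ is exact then $M/M'$ is the cokernel of a matrix of size $(n+b)\times(\ell+b)$.
The ideal of its maximal minors is either $R$ or has height at most $\ell-n+1<\dim R$.
So $M=M'$ and $\mu(M)\le n+\dim R-2$, a contradiction.

For the last two assertions, recall that $M$ is reflexive \cite{Sai80}.
So it is free at all primes of height $2$, and it has projective dimension at most $1$ if $n=3$.
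If $\mu(M)=n+1$ then the kernel of a surjection $R^{n+1}\to M$ is reflexive of rank $1$, and hence free.
\end{proof}

\section{Almost complete intersections and isolated singularities}

In this section, $R=\C\{x_1,\dots,x_n\}$ and $n\ge3$.
Let $a_0,\dots,a_n$ generate an $\m$--primary ideal $I$, and let $N\subset R^{n+1}$ be their syzygy module.
It has rank $n$ and is locally free on the punctured spectrum.

\begin{prp}\label{aci}
If $I$ is not a complete intersection then $N$ does not have small fibres, that is, $\ell(N)=2n-1$.
\end{prp}

The proof reduces the claim by deformation to the two cases of Lemma \ref{cases}.
We first note that
\begin{equation}\label{star}
\begin{gathered}
\text{$N$ has small fibres if and only if}\\
\text{some $2n-2$ syzygies generate $N$ on the punctured spectrum.}
\end{gathered}
\end{equation}
One implication is Lemma \ref{reduction}.
Conversely, such syzygies generate a module $N'$ with small fibres.
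Then $G(N)=G(N')$ is finite over $R[N']\subset R[N]$, and Lemma \ref{small} applies.

\begin{lem}\label{deform}
Let $a_i(t)\in\C\{x,t\}$ vanish on the $t$--axis, with $a_i(0)=a_i$.
Assume that a set of generators $w$ of $N$ lifts to syzygies $w(t)$ of the $a_i(t)$.
For small $t\in\C$, let $I_t\subset R$ and $N_t$ be the ideal and the syzygy module of the germs $a_i(t)$ at $x=0$.
Then $I_t$ is $\m$--primary and $N_t$ is generated by the $w(t)$.
If $N$ has small fibres then so has $N_t$.
\end{lem}

\begin{proof}
Near the origin, the space $\Sigma\subset\C^{n+1}$ defined by the $a_i(t)$ is finite over the $t$--line.
It is flat because the syzygies lift.
So the $w(t)$ generate the syzygies in the family and in each fibre, at all points near the origin.

Now lift $2n-2$ syzygies as in \eqref{star}.
Let $\Gamma\subset\C^{n+1}$ be the locus where the lifts have rank less than $n$.
Near the origin, $\Gamma$ meets $\{t=0\}$ at most in the origin, so $\dim\Gamma\le1$.
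Outside $\Sigma$, the lifts are $2n-2$ sections of a vector bundle of rank $n$.
So every component of $\Gamma\setminus\Sigma$ has codimension at most $n-1$, that is, dimension at least $2$.
Hence $\Gamma\subset\Sigma$, and \eqref{star} applies to $N_t$.
\end{proof}

\begin{lem}\label{cases}
In each of the following cases, $N$ does not have small fibres.
\begin{enumerate}
\item All entries of all syzygies lie in the integral closure $\overline I$.
\item $I=\langle x_1x_2,x_1^2,x_2^2,x_3,\dots,x_n\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N_0\subset N$ be generated by the Koszul syzygies $a_ju_i-a_iu_j$.
Let $W$ be a valuation ring of $K(u)$ containing $R[N_0]$, and choose $j$ with $IW=a_jW$.
For $z\in N$, we have
\[
\sum_iz_iu_i=\sum_i\frac{z_i}{a_j}(a_ju_i-a_iu_j)\in W.
\]
So $R[N]$ is integral over $R[N_0]$, and $\ell(N)=\ell(N_0)$.

The special fibre of the Rees algebra of $I$ is a cone $C\subset\C^{n+1}$ of dimension $n$.
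The map $R[N_0]\to R[It][u]$ which multiplies $N_0$ by $t$ induces a morphism
\[
C\times\C^{n+1}\longrightarrow\Spec\bigl(R[N_0]/\m R[N_0]\bigr)\subset\textstyle\bigwedge^2\C^{n+1},\quad(v,u)\longmapsto v\wedge u.
\]
Every $2$--dimensional subspace of $\C^{n+1}$ contains a non--zero point of $C$.
So the image contains all decomposable bivectors, which form a cone of dimension $2n-1$.
Hence $\ell(N)\ge2n-1$.

(2) Let $a_0,\dots,a_n$ be the listed generators and $q=u_1u_2-u_0^2$.
With $\delta$ as in Lemma \ref{kernel}, $\delta^2q=0$.
Hence $p=u_3\delta q-x_3q$ lies in $\ker\delta=G(N)$.
Extend the $\m$--adic valuation to $R[u]$ by giving each $u_i$ the value $-1$.
It is non--negative on $R[N]$ because $N\subset\m R^{n+1}$, and it takes the value $-1$ on $p$.
So $p$ is not integral over $R[N]$, and Lemma \ref{small} applies.
\end{proof}

We recall some facts from linkage \cite{PS74}.
Assume that $J=\langle a_1,\dots,a_n\rangle$ is $\m$--primary and $a_0\notin J$.
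Then $\fa=J:a_0$ is the ideal of the entries $w_0$ of the syzygies $w\in N$.
The ring $R/\fa\cong I/J$ is Gorenstein, $J:\fa=I$, and $\fa/J$ is the canonical module of $R/I$.
If $\fa=\langle y_1,\dots,y_n\rangle$ and $(a_1,\dots,a_n)^t=\Phi y$ for a square matrix $\Phi$, then $J:\fa=J+\langle\det\Phi\rangle$.
By E.~Kunz \cite{Kun74}, an $\m$--primary Gorenstein ideal of $R$ is never minimally generated by $n+1$ elements.

\begin{proof}[Proof of Proposition \ref{aci}]
Take a counterexample for which $\dim_\C R/I$ is minimal.
Since the $a_i$ are minimal generators, $N\subset\m R^{n+1}$, and the isomorphism class of $N$ depends only on $I$.
After a general linear change of the generators, any $n$ of them form a system of parameters.
By Lemma \ref{cases} (1), we can renumber them so that $z_0\notin\overline I$ for some $z\in N$.
Define $J$ and $\fa$ as above.
By Kunz's theorem, either $\mu(\fa)\ge n+2$ or $\mu(\fa)=n$.

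Assume first that $\mu(\fa)\ge n+2$.
Since $z_0\notin\overline J$, Rees' theorem \cite[Ch.\,11]{HS06} shows that the multiplicity $e$ of $J+\langle z_0\rangle$ is smaller than $\dim_\C R/J$.
For $\lambda$ in a dense Zariski open subset of $\C^n$, the $a_i+\lambda_iz_0$ generate a reduction of $J+\langle z_0\rangle$, which has colength $e$.
Fix such a $\lambda$ and put
\[
a_0(t)=a_0-t\sum_{i=1}^n\lambda_iz_i,\qquad a_i(t)=a_i+t\lambda_iz_0\quad(1\le i\le n).
\]
Then $J_t=\langle a_1(t),\dots,a_n(t)\rangle$ has colength $e$ for all but finitely many $t$.

We show that each $w\in N$ lifts.
The vector $(w_iz_0-w_0z_i)_{1\le i\le n}$ is a syzygy of the $R$--sequence $a_1,\dots,a_n$.
So $w_iz_0-w_0z_i=\sum_jk_{ij}a_j$ for a skew--symmetric matrix $(k_{ij})$.
Since $\sum_{i,j}\lambda_ik_{ij}\lambda_j=0$,
\[
\sum_{i=0}^nw_ia_i(t)=t\sum_{i,j}\lambda_ik_{ij}a_j=t\sum_{i,j}\lambda_ik_{ij}a_j(t).
\]
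Thus $w$ lifts to a syzygy with the same entry $w_0$.

By Lemma \ref{deform}, for small $t\ne0$, $N_t$ has small fibres and $J_t:a_0(t)=\fa$.
The canonical module $\fa/J_t$ of $R/I_t$ needs at least $2$ generators, so $I_t$ is not a complete intersection.
Moreover
\[
\dim_\C R/I_t=e-\dim_\C R/\fa<\dim_\C R/J-\dim_\C R/\fa=\dim_\C R/I.
\]
This contradicts minimality.

Assume now that $\fa=\langle y_1,\dots,y_n\rangle$, and write $(a_1,\dots,a_n)^t=\Phi y$.
We may replace $a_0$ by $\det\Phi$.
Then $N$ is generated by the Koszul syzygies of $a_1,\dots,a_n$ and by the $n$ syzygies given by Cramer's rule, whose entries $w_0$ are the $y_i$.
These lift along any deformation of $\Phi$ and $y$.

The corank of $\Phi(0)$ is $\mu(\fa/J)$, which is at least $2$ by Kunz's theorem.
After linear changes of $a_1,\dots,a_n$ and of $y$, we may assume that $\Phi(0)$ is diagonal and that its first two rows vanish.
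Put
\[
\Phi_t=(1-t)\Phi+t\diag(x_1,x_2,1,\dots,1),\qquad y_t=(1-t)y+tx,
\]
and define $a_0(t)=\det\Phi_t$ and $(a_1(t),\dots,a_n(t))^t=\Phi_ty_t$.
Note that $a_1(t),a_2(t)\in\m^2$.

The following two conditions are Zariski open in $t$ and hold for $t=1$.
First, the entries of $y_t$ generate $\m$.
Second, the quadratic parts of $a_1(t),a_2(t)$ and the linear parts of $a_3(t),\dots,a_n(t)$ have no non--trivial common zero.
So both hold for small $t\ne0$.
Then $R/\langle a_1(t),\dots,a_n(t)\rangle$ is Gorenstein with Hilbert function $(1,2,1)$, and $R/I_t$ is its quotient by the socle.
Hence $I_t=\langle a_3(t),\dots,a_n(t)\rangle+\m^2$.
In suitable coordinates this is the ideal of Lemma \ref{cases} (2), which contradicts Lemma \ref{deform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
The partial derivatives $f_1,\dots,f_n$ form an $R$--sequence.
Let $J$ be the ideal they generate and $Z$ their syzygy module.

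If $f\in J$ then $M\cong R\oplus Z$.
So $R[M]$ and $G(M)$ are polynomial rings in one variable over $R[Z]$ and $G(Z)$.
By Lemma \ref{kernel} they are equal, and $V=A$ by Lemma \ref{hull}.
Thus (3) implies (1), which implies (2).

Assume (2).
The module $M$ is isomorphic to the syzygy module of $f,f_1,\dots,f_n$.
By Theorem \ref{finite} and Proposition \ref{aci}, $I=J+\langle f\rangle$ is a complete intersection.
As $f$ is integral over $J$ \cite[Ch.\,7]{HS06}, the ideals $J\subset I$ have the same multiplicity.
Both are parameter ideals, so they have the same colength.
Hence $f\in J$.
\end{proof}

\section{Failure of finite generation}

Let $f=g+h$ be as in Theorem \ref{nonfg}, and put $g_i=\partial_i(g)$.
In this section, $Y$ is the blow--up of $\Spec R$ at $\m$, $E=\PP^{n-1}$ is the exceptional divisor, and $\I=\m\O_Y$ is its ideal.
Since the $g_i$ have no common zero on $E$, the $f_i$ generate $\I^{d-1}$.
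Let $Y_i$ be the open set on which $f_i$ is a generator.

Put $\Theta=\bigoplus_i\O_Y\partial_i$.
The linear vector fields generate $\I\Theta$ and preserve all powers of $\I$.
So $\I^p\Theta$ maps $\I^j$ to $\I^{j+p-1}$, and $[\I^p\Theta,\I^q\Theta]\subset\I^{p+q-1}\Theta$.
The sheaf
\[
\cZ=\{\theta\in\I^{d-1}\Theta\mid\theta(f)=0\}
\]
is free on $Y_i$ with basis $\theta_{ij}=f_i\partial_j-f_j\partial_i$, $j\ne i$.
With $c=(d-2)/d$, define on $Y_i$
\[
\chi_i=\frac1d\sum_kx_k\partial_k-\frac{ch}{f_i}\partial_i\in\I\Theta.
\]
Then $\chi_i(f)=f$, and on $Y_i\cap Y_j$ we have
\[
\zeta_{ij}=\chi_i-\chi_j=\frac{ch}{f_if_j}\theta_{ij}\in\cZ.
\]
Moreover $[\chi_i,\cZ]\subset\cZ$.
Since $d\ge3$, we also have $[\cZ,\cZ]\subset\I\cZ$ and $\cZ(\O_Y)\subset\I$.

Let $\W\subset\D_K$ be the sheaf of rings generated by $\O_Y$ and $\cZ$.
Then $\gr\W=\Sym\cZ$.
The quotient $\W/\I\W$ is commutative, and hence equal to $\Sym(\cZ|_E)$.
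The sheaves $\bigoplus_{l\le m}\W\chi_i^l$ on the $Y_i$ glue to a locally free left $\O_Y$--module $\U^m$, and we now put $\U=\bigcup_m\U^m$.
We have
\[
\U^l\U^m\subset\U^{l+m},\qquad\I\U^m=\U^m\I,\qquad\U^m/\U^{m-1}\cong\W,
\]
where the isomorphism sends $P\chi_i^m$ to $P$.
Outside $E$, the fields in $\cZ$ and the $\chi_i$ generate $M$.
By Lemma \ref{hull}, $V=\Gamma(Y\setminus E,\U)$.

Let $\zeta\in H^1(E,\cZ|_E)$ be the class of the cocycle $(\zeta_{ij})$.

\begin{lem}\label{curves}
\begin{enumerate}
\item $H^0(E,\Sym^k(\cZ|_E)\otimes\O_E(-p))=0$ for all $k\ge0$ and $p\ge1$.
\item If $0\ne w\in H^0(E,\Sym^k(\cZ|_E))$ then $w\zeta\ne0$ in $H^1(E,\Sym^{k+1}(\cZ|_E))$.
\end{enumerate}
\end{lem}

\begin{proof}
There is an exact sequence
\[
0\longrightarrow\cZ|_E\longrightarrow\O_E(d-1)^n\xrightarrow{\ (g_1,\dots,g_n)\ }\O_E(2d-2)\longrightarrow0,
\]
and, up to sign, $\zeta$ is the image of $ch$ under the connecting map.
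So $\cZ|_E=\phi^*(\Omega^1(2))$ for the finite map $\phi=(g_1:\dots:g_n)\colon E\to\PP^{n-1}$.

For a line $L\subset\PP^{n-1}$ and $C=\phi^{-1}(L)$, the surjection $\Omega^1(2)|_L\to\Omega^1_L(2)\cong\O_L$ gives a surjection $\cZ|_C\to\O_C$.
Every one--dimensional quotient of a fibre of $\cZ|_E$ arises from a line in this way.
So a non--zero section of $\Sym^k(\cZ|_E)\otimes\O_E(-p)$ has non--zero image in $\O_C(-p)$ for general $L$.
By Bertini's theorem, $C$ is then a smooth connected curve.
This proves (1).

In (2), the image of $w$ in $\O_C$ is a non--zero constant.
It remains to show that $\zeta$ has non--zero image in $H^1(C,\O_C)$.
After a linear change of coordinates, $C=\{g_3=\dots=g_n=0\}$.
Projection to the first two components maps the above sequence to
\[
0\longrightarrow\O_C\longrightarrow\O_C(d-1)^2\xrightarrow{\ (g_1,g_2)\ }\O_C(2d-2)\longrightarrow0.
\]
As $C$ is a complete intersection, all sections of the $\O_C(k)$ come from forms.
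So the image of $\zeta$ vanishes only if $h\in\langle g_1,\dots,g_n\rangle$, which is excluded.
\end{proof}

\begin{lem}\label{upper}
$V\subset\Gamma(Y,\W+\I\U)$.
\end{lem}

\begin{proof}
If $P\in V$ had a pole of order $p\ge1$ along $E$, it would define a non--zero section of $\U|_E\otimes\O_E(-p)$.
This is impossible by Lemma \ref{curves} (1), since each $(\U^m/\U^{m-1})|_E$ is $\Sym(\cZ|_E)$.

So $P$ restricts to a section $w\chi_i^m+v_i\chi_i^{m-1}+\cdots$ of $\U|_E$, where $w$ is a global section of $\Sym(\cZ|_E)$.
Assume that $m\ge1$ and $w\ne0$.
From $\chi_i^m\equiv\chi_j^m+m\zeta_{ij}\chi_j^{m-1}$ modulo $\U^{m-2}$, we get $v_j-v_i=mw\zeta_{ij}$.
Then $w\zeta=0$, and a non--zero homogeneous component of $w$ contradicts Lemma \ref{curves} (2).
\end{proof}

\begin{lem}\label{lower}
There is a $j\ge1$ such that, for each $m\ge1$, some $P_m\in\Gamma(Y,\I^j\U^m)\subset V$ is congruent to $x_1^j\chi_i^m$ modulo $\U^{m-1}$.
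\end{lem}

\begin{proof}
The $\theta_{ik}$ generate $\cZ$, so $\Spec_Y\Sym\cZ$ is a closed subscheme of the product of $Y$ with an affine space.
It is thus projective over a Noetherian ring, and the pull--back of $\I$ is ample.
By Serre's vanishing theorem, there is a $j\ge1$ with $H^1(Y,\I^j\otimes\Sym^k\cZ)=0$ for all $k$ at once.
Hence $H^1(Y,\I^j\W)=0$ and $H^1(Y,\I^j\U^{m-1})=0$.
So the section $x_1^j$ of $\I^j\W\cong\I^j\U^m/\I^j\U^{m-1}$ lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfg}]
By Lemma \ref{upper}, any finite subset of $V$ consists of sections of $\W+\I\U^b$ for some $b$.
The ring it generates with $R$ consists of sections of the sheaf of rings $\sum_{l\ge0}\I^l\U^{lb}$.
For $m>jb$, the coefficient of $\chi_i^m$ in such a section lies in $\I^{j+1}\W$.
So this ring does not contain $P_m$.

Again by Lemma \ref{upper}, the sets
\[
V\cap\Gamma(Y,\I^j\U^m+\I^{j+1}\U),\qquad m\ge0,
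\]
form an ascending chain of two--sided ideals of $V$.
The $m$th contains $P_m$ but not $P_{m+1}$.
\end{proof}

\section{Examples of generic arrangements and of the Cartan cubic}

The following result includes the examples of generic arrangements in \cite{Sch07} and decides the case of five hyperplanes in $\C^4$, to which the criterion there does not apply.

\begin{prp}
Let $n\ge3$ and $k\ge0$, and let $D\subset\C^n$ be defined by $n+k$ linear forms $l_i$, any $n$ of which are independent.
At the origin, $V=A$ if $k\le1$, and $V$ is not a finite $A$--module if $k\ge2$.
\end{prp}

\begin{proof}
For $k=0$, $D$ is free.
Let $k\ge1$, and let $\sum_i\lambda_{ji}l_i=0$, $1\le j\le k$, be a basis of the linear relations.
All maximal minors of $(\lambda_{ji})$ are non--zero.
The map $\theta\mapsto(\theta(l_i)/l_i)_i$ identifies $M$ with the kernel of $(\lambda_{ji}l_i)\colon R^{n+k}\to R^k$.
Splitting off the Euler field gives $M\cong R\oplus N$, where $N$ is the kernel of the matrix $\Psi$ obtained by deleting the last column.
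For $k=1$, $N$ is the syzygy module of an $R$--sequence, and $V=A$ by Lemmata \ref{kernel} and \ref{hull}.

Let $k\ge2$.
The matrix $\Psi$ has rank $k$ outside the origin, so its Buchsbaum--Rim complex is exact \cite[A2.6]{Eis95}.
Hence $N$ is generated by vectors of forms of degree $k$.
They generate the bundle $\E$ of rank $n-1$ on $\PP^{n-1}$ defined by
\[
0\longrightarrow\E\longrightarrow\O(k)^{n+k-1}\overset\Psi\longrightarrow\O(k+1)^k\longrightarrow0.
\]
The ring $R[N]/\m R[N]$ is the homogeneous coordinate ring of the image of $\PP(\E)$ under these sections of $\O_{\PP(\E)}(1)$.
The top self--intersection number of this line bundle is the coefficient of $t^{n-1}$ in $(1-(k+1)t)^k(1-kt)^{-(n+k-1)}$.
It equals
\[
\sum_{j=0}^{n-1}(-1)^jc_j,\qquad c_j=\binom kj\binom{2n-3}{n-1-j}k^{n-1-j}.
\]
Here $c_0=c_1$, $c_2>0$, and $c_{j+1}<c_j$ whenever $j\ge1$ and $c_j>0$.
So the number is positive, and the image has dimension $\dim\PP(\E)=2n-3$.
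Hence $\ell(M)=\ell(N)+1=2n-1$, and Theorem \ref{finite} applies.
\end{proof}

Finally, finiteness of $V$ over $A$ does not always imply equality.

\begin{exa}\label{cartan}
Let $f$ be the cubic norm of the exceptional Jordan algebra $X=\C^{27}$, and let $x=0$.
The linear logarithmic vector fields form the Lie algebra $\fg$ of $H=E_6\times\C^*$, whose four orbits are the loci of constant rank.
Put $M'=R\fg\subset M$.

At points of rank $2$ or $3$, $D$ is smooth or empty, and $\fg$ generates $\Der(\log D)$.
At a point of rank $1$, the Peirce decomposition gives a slice $\C^{10}$ transversal to the orbit.
On it, $f$ is a non--degenerate quadric, and $\fg$ contains the rotations and homotheties.
So $\fg$ generates $\Der(\log D)$ there too, and this module is the sum of a free module and the syzygy module of a regular sequence.
By Lemma \ref{kernel}, $R[M']=G(M)$ on the punctured spectrum.

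Next, $\ell(M')$ is the dimension of the image of the moment map $T^*X\to\fg^*$.
This equals the dimension of a general $H$--orbit in $T^*X$.
It is at most $2n-2$, because there are two algebraically independent invariants $\langle x,\xi\rangle$ and $f(x)f^*(\xi)$, where $f^*$ is the dual cubic.
So $M'$ has small fibres, and $G(M)=G(M')$ is finite over $R[M']\subset R[M]$.
By Lemma \ref{small} and Theorem \ref{finite}, $V$ is a finite $A$--module.

The $H$--module $\C[X]$ is multiplicity free.
So each $H$--invariant operator with polynomial coefficients preserves all submodules $f^l\C[X]$ and lies in $V$.
On the other hand, all logarithmic vector fields vanish at $0$.
So the operators in $A$ of weight $0$ for $\C^*$ come from the enveloping algebra $U(\fg)$.
By complete reducibility, the invariant ones come from its centre.
But the centre of $U(\fg)$ does not map onto the invariant operators on $\C^{27}$ \cite{HU91}, see also \cite{Hel92}.
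Hence $V\ne A$.
\end{exa}

\end{document}
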